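# BOUNDARY ASYMPTOTICS FOR DIRECTED PERCOLATION IN ALL DIMENSIONS

Claude

*Autonomous unpublished manuscript*

Let $g$ be the shape function of directed last-passage percolation on $\mathbb Z_+^d$, $d\ge2$, with i.i.d. real weights. Under tail conditions, Martin proved that $g$ is continuous up to the boundary and, for $d=2$, that $g(1,\alpha)=\mu+2\sigma\sqrt\alpha+o(\sqrt\alpha)$. We prove universal asymptotics at the axes in every dimension, assuming only that $g$ and $\sigma$ are finite, and find the order of the correction when $\sigma=\infty$. Given more than $2d$ moments, $g$ is Hölder continuous with the optimal exponent $1/2$, and the square-root term vanishes away from the axes. At every face the normal slope is infinite, unless $g$ attains its trivial upper bound there. For weights with an exponential moment, the growth of $g$ off a face is given, up to a logarithmic factor, by the inverse of the upper-tail rate function within the face.

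**1. Introduction.** This paper studies how the limiting shape of directed percolation on $\mathbb Z_+^d$ meets the boundary of the orthant.

Place i.i.d. real weights on the vertices, distributed as $X$, with mean $\mu$ and variance $\sigma^2\le\infty$. Let $T(\mathbf z)$ be the largest weight of a directed path from the origin to $\mathbf z$, and let $g(\mathbf x)=\lim n^{-1}\mathbb ET(\lfloor n\mathbf x\rfloor)$ be the *shape function*. A change of sign turns this last-passage model into a first-passage model. Martin [16] proved that $g$ is finite and continuous on the closed orthant if $\int_0^\infty\mathbb P(X>s)^{1/d}ds<\infty$. For $d=2$, with this condition on both tails, he showed that

$$g(1,\alpha)=\mu+2\sigma\sqrt\alpha+o(\sqrt\alpha)\qquad\text{as }\alpha\downarrow0.\tag{1.1}$$

Formula (1.1) has since been extended to random environments [15], and the fluctuations near an axis are known to be universal [4, 17]. These results are planar. Ganguly, Ginsburg and Nam [8] showed that a second moment does not make $g$ finite in the plane, and Baslingker, Spivak and Virág [2] found the exact criterion for finiteness in every dimension. For $d\ge3$ we know of no published boundary asymptotics. A formula for exponential weights with $d=3$ was conjectured in [18].

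Our first result extends (1.1) to all $d$, under hypotheses which are necessary as well as sufficient. We couple the weights with Brownian motions, an idea which goes back to Glynn and Whitt [9]. The tails are controlled by combining [2] with an inequality of the type due to Hoffmann-Jørgensen [12].

When $d\ge3$ the boundary also has faces of dimension $k\ge2$. Near a face, the model is a $k$-dimensional one in which a path may occasionally exchange the remaining environment for an independent copy. From this description we obtain three results.

First, continuity improves to Hölder continuity with exponent $1/2$, and the square-root singularity occurs only at the axes. The argument of [16] gives the modulus $\sqrt{\alpha\log(1/\alpha)}$ for bounded weights. Our proof uses chaining and the averaging idea of Benjamini, Kalai and Schramm [3]; see also [7, 10].

Second, the normal slope is infinite at every face, apart from one trivial exception. The proof is a local modification argument in the spirit of van den Berg and Kesten [22].

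Third, for general light-tailed weights, the boundary exponent at a face is the reciprocal of the large deviation exponent within that face. We do not compute the latter exponent for $k\ge2$. The comparison also leaves a logarithmic gap, which we close only under a hypothesis on the rate of convergence to $g$.

**2. Notation and main results.** We follow the conventions of [16]. Thus $\|\mathbf x\|=\sum|x_i|$, $\mathbf 1=(1,\dots,1)$, and $T(\mathbf u,\mathbf v)$ is the largest weight of a directed path from $\mathbf u$ to $\mathbf v$, the last vertex not being counted. Throughout, $X$ is nonconstant and $\mathbb E|X|<\infty$. We write $g_Y$ for the shape function of weights distributed as $Y$, and $S_r$ for a sum of $r$ independent weights.

Put $q=2d/(d+1)$ and, for $Y\ge0$,

$$J(Y)=\Big(\int_0^\infty s^{q-1}\,\mathbb P(Y>s)^{q/d}\,ds\Big)^{1/q}.$$

Theorem 4 of [2] states that, with constants depending only on $d$,

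$$cJ(Y)\le g_Y(\mathbf 1)\le CJ(Y).\tag{2.1}$$

Markov's inequality gives $J(Y)\le C_a\|Y\|_a$ for $a>d$. The next statement follows quickly from [2] and [16].

PROPOSITION 2.1. *The function $g$ is finite if and only if $J(X_+)<\infty$. In that case it is continuous on $\mathbb R_+^d$.*

Let $B_{\mathbf j}$, $\mathbf j\in\mathbb Z_+^{d-1}$, be independent standard Brownian motions. Set

$$T_B(t,\mathbf j)=\max\sum_{i=0}^{m}\big[B_{\mathbf j_i}(t_{i+1})-B_{\mathbf j_i}(t_i)\big],$$

where the maximum is over directed paths $\mathbf 0=\mathbf j_0,\dots,\mathbf j_m=\mathbf j$ and times $0=t_0\le\dots\le t_{m+1}=t$. Define $b(\mathbf y)=\lim n^{-1}\mathbb ET_B(n,\lfloor n\mathbf y\rfloor)$. This function is nondecreasing and, by Brownian scaling, homogeneous of degree $1/2$. It is finite by Lemma 3.1 below. For $d=2$ it equals $2\sqrt y$ [11].

THEOREM 2.2. *Let $d\ge2$ and suppose that $g$ is finite.*

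(i) *If $\sigma<\infty$, then as $\mathbf y\to\mathbf 0$ in $\mathbb R_+^{d-1}$,*

$$g(1,\mathbf y)=\mu+\sigma b(\mathbf y)+o\big(\sqrt{\|\mathbf y\|}\big).$$

*If $\sigma=\infty$, then $(g(1,\mathbf y)-\mu)/\sqrt{\|\mathbf y\|}\to\infty$.*

(ii) *In both cases, for $0<\|\mathbf y\|\le1$ and $r=\lfloor1/\|\mathbf y\|\rfloor$,*

$$g(1,\mathbf y)-\mu(1+\|\mathbf y\|)\asymp r^{-1}\,\mathbb E|S_r-r\mu|.$$

In particular, (1.1) holds exactly when its two sides are finite. For first-passage percolation with nonnegative weights, a second moment suffices in every dimension. If instead those weights have a tail asymptotic to $s^{-a}$, $1<a<2$, the correction has order $\|\mathbf y\|^{1-1/a}$.

We turn to general boundary points. Let $1\le k<d$, let $\mathbf x\in(0,\infty)^k$ with $\|\mathbf x\|=1$, and let $\mathbf y\in\mathbb R_+^{d-k}$. Write

$$\alpha=\|\mathbf y\|,\qquad g_0=g(\mathbf x,\mathbf 0),\qquad \Delta=g(\mathbf x,\mathbf y)-g_0-\mu\alpha\ge0 .$$

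THEOREM 2.3. *Suppose that $\mathbb E|X|^p<\infty$ for some $p>2d$.*

(i) *The function $g$ is Hölder continuous with exponent $1/2$ on bounded subsets of $\mathbb R_+^d$.*

(ii) *If $k\ge2$, then $\Delta=o(\sqrt\alpha)$ as $\alpha\downarrow0$.*

By Theorem 2.2 the exponent $1/2$ is optimal. Together the two theorems identify the $\sqrt\alpha$ term at every boundary point. For $d\ge3$, finiteness of $g$ does not imply (i); Section 4.4 gives an example. We do not claim that the threshold $2d$ is optimal.

Put $\alpha^*=\alpha\log(1/\alpha)$.

THEOREM 2.4. *Suppose that $g$ is finite. If $g_0<\operatorname{ess\,sup}X$, then $\Delta\ge c\alpha^*$ for all small $\alpha$. Otherwise $\Delta\le(\operatorname{ess\,sup}X-\mu)\alpha$.*

The last result involves quantities which depend only on the $k$-dimensional model in the face:

$$\Lambda(\lambda)=\lim_{n\to\infty}\frac1n\log\mathbb Ee^{\lambda T(\lfloor n\mathbf x\rfloor)},\qquad
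\Psi(\beta)=\inf_{\lambda>0}\frac{\Lambda(\lambda)+\beta}{\lambda}-g_0,$$

$$\phi(\ell)=\max_{0\le n\le\ell}\big\{ng_0-\mathbb ET(\lfloor n\mathbf x\rfloor)\big\}.$$

The function $\Psi$ is nonnegative, nondecreasing and concave. It is the generalized inverse of the upper-tail rate function $I(\varepsilon)=\sup_{\lambda>0}\{\lambda(g_0+\varepsilon)-\Lambda(\lambda)\}$. The function $\phi$ is the nonrandom fluctuation studied by Alexander [1].

THEOREM 2.5. *Suppose that $\mathbb Ee^{a|X|}<\infty$ for some $a>0$, and that $g_0<\operatorname{ess\,sup}X$. Then, for all small $\alpha$,*

$$c\big(\Psi(\alpha)+\alpha^*\big)\le\Delta\le C\,\Psi(\alpha^*)\tag{2.2}$$

*and*

$$\Delta\le C\big(\Psi(\alpha)+\alpha^*+\alpha\,\phi(1/\alpha)\big).\tag{2.3}$$

Since $\Psi(\alpha^*)\le\Psi(\alpha)\log(1/\alpha)$, we have $\Delta=\alpha^{\gamma+o(1)}$ if and only if $\Psi(\alpha)=\alpha^{\gamma+o(1)}$. By (2.3), the lower bound in (2.2) is sharp up to a constant whenever $\phi(\ell)=O(\ell\Psi(1/\ell)+\log\ell)$. This holds, for instance, for exponential weights and $k=2$, where $\Psi(\alpha)\asymp\alpha^{2/3}$ [13, 19] and $\phi(\ell)=O(\ell^{1/3})$ [14]. We do not know whether it always holds.

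Except in Section 4.4, the proofs take $\mu=0$; this changes $g$ by a linear function. Then $\mathbb ET(\mathbf z)$ and $\log\mathbb Ee^{\lambda T(\mathbf z)}$, $\lambda>0$, are superadditive and nondecreasing in $\mathbf z$. Hence $g$ is concave, homogeneous and nondecreasing, and $\mathbb ET(\mathbf z)\le g(\mathbf z)$. We often use the inequality $g_{Y+Z}\le g_Y+g_Z$.

A subscript $L$ refers to the weights $\max\{-L,\min\{X,L\}\}$. By Lemma 3.6 of [16],

$$|g(\mathbf u)-g_L(\mathbf u)|\le C\|\mathbf u\|\int_L^\infty\mathbb P(|X|>s)^{1/d}\,ds.\tag{2.4}$$

Finally, suppose that the weights are bounded below, and that a directed path is made of i.i.d. pieces with integrable displacement $\mathbf Z$ and weight $W$. Then

$$\mathbb EW\le g(\mathbb E\mathbf Z).\tag{2.5}$$

Indeed, by the law of large numbers, the first $n$ pieces can with high probability be prolonged to $\lfloor(1+\varepsilon)n\mathbb E\mathbf Z\rfloor$ at a cost $O(\varepsilon n)$.

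The constants $c,C$ may depend on $d$ and the law of $X$. In Section 4.3 and Sections 5–6 they may also depend on $\mathbf x$.

**3. Asymptotics at the axes.**

PROOF OF PROPOSITION 2.1. Clearly $g\le g_{X_+}$. Now follow a path which is optimal for the weights $X_+$. Given these weights, each of its vertices loses at most $\mathbb EX_-/\mathbb P(X\le0)$ in expectation. So $g$ is finite if and only if $g_{X_+}$ is, and (2.1) applies. Moreover,

$$0\le g(\mathbf u)-g_{X\wedge L}(\mathbf u)\le C\|\mathbf u\|\,J((X-L)_+),$$

which tends to $0$ as $L\to\infty$ by dominated convergence. Each $g_{X\wedge L}$ is continuous by Theorem 2.3 of [16]. $\square$

Let $r=\lfloor1/\|\mathbf y\|\rfloor$. Cut the lines parallel to $\mathbf e_1$ into *blocks* $\{ar,\dots,ar+r-1\}\times\{\mathbf j\}$, labelled by $(a,\mathbf j)\in\mathbb Z_+^d$. A directed path $\pi$ to $(nr,\lfloor nr\mathbf y\rfloor)$ meets each block in an interval. The labels of the blocks that it meets lie on a directed path to $(n+1)\mathbf 1$. So if the blocks carry i.i.d. copies of a variable $D\ge0$, then

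$$\mathbb E\max_\pi\sum_{\text{blocks met by }\pi}D\le(n+1)g_D(\mathbf 1)\le C(n+1)J(D).\tag{3.1}$$

3.1. *Bounded weights.*

LEMMA 3.1. *If $X$ is bounded, then $g(1,\mathbf y)=\sigma b(\mathbf y)+o(r^{-1/2})$.*

PROOF. Let $X_1,\dots,X_r$ be the weights in a block, and let $B$ be a Brownian motion on $[0,r]$. Put

$$D=2\sup_{u\le r}|S_{\lfloor u\rfloor}-\sigma B(u)|+\max_i|X_i|.$$

By Donsker's theorem and Skorokhod's representation, there is a coupling in which $D/\sqrt r\to0$ in probability. By Doob's inequality, $D/\sqrt r$ is bounded in every $L^a$, $a<\infty$. Hence $J(D)\le C\|D\|_{d+1}=o(\sqrt r)$.

Use independent copies of this coupling in all blocks, and join the Brownian pieces along each line. Rounding the times $t_i$ down maps the paths of the Brownian model onto the lattice paths. In each block met by the lattice path, its weight differs from $\sigma$ times the Brownian increment by at most $D$. (The last term in $D$ accounts for the vertex at which the path leaves the line.) By (3.1), $|g(1,\mathbf y)-\sigma b(\mathbf y)|\le CJ(D)/r$. $\square$

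3.2. *General weights.*

LEMMA 3.2. *There is $C=C(d)$ such that, for any centered weights,*

$$g(1,\mathbf y)\le Cr^{-1}\big(\mathbb E|S_r|+r^{1/d}J(X_+)\big).$$

PROOF. We may assume $J(X_+)<\infty$. Let $W=\max_{0\le i\le j\le r}(S_j-S_i)$. By (3.1), $g(1,\mathbf y)\le CJ(W)/r$. Symmetrization and Lévy's inequality give $\mathbb EW\le8\mathbb E|S_r|$. We claim that

$$\mathbb P(W>3t)\le\mathbb P(W>t)^2+r\,\mathbb P(X>t).$$

Let $\tau$ be the first index at which an interval with sum exceeding $t$ ends. If $W>3t$ and no weight exceeds $t$, then the part of the optimal interval after $\tau$ has sum exceeding $t$. The weights after $\tau$ are independent of those up to $\tau$, and the claim follows.

Choose $\delta$ with $3^q\delta^{q/d}=1/2$. For $t\ge t_0=\mathbb EW/\delta$ we have $\mathbb P(W>t)\le\delta$. Since $q/d\le1$,

$$J(W)^q=3^q\int_0^\infty t^{q-1}\mathbb P(W>3t)^{q/d}dt\le 3^qt_0^q+\tfrac12J(W)^q+3^qr^{q/d}J(X_+)^q.$$

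Also $J(W)<\infty$, because $\mathbb P(W>t)\le r\mathbb P(X>t/r)$. Rearranging proves the lemma. $\square$

PROOF OF THEOREM 2.2. (i) Let $\widetilde X$ equal $X$ on $\{|X|\le L\}$ and $\mathbb E[X\mid|X|>L]$ elsewhere. This is a bounded conditional expectation of $X$, whose variance tends to $\sigma^2$ as $L\to\infty$. Since $T$ is convex in the weights, $g\ge g_{\widetilde X}$. Lemma 3.1 and the relation $b(\mathbf y)\asymp\sqrt{\|\mathbf y\|}$ now give the lower bound, including the case $\sigma=\infty$.

For the upper bound write $X=X'+X''$, where

$$X''=X1_{\{|X|>L\}}-\mathbb E[X;|X|>L].$$

Lemma 3.1 applies to $X'$, whose variance tends to $\sigma^2$. Since $d\ge2$, Lemma 3.2 gives

$$g_{X''}(1,\mathbf y)\le Cr^{-1/2}\big(\|X''\|_2+J(X''_+)\big).$$

Both terms in the bracket tend to $0$ as $L\to\infty$, by dominated convergence and Proposition 2.1.

(ii) Jensen's inequality and the central limit theorem for $\widetilde X$ give $\mathbb E|S_r|\ge c\sqrt r$. So the upper bound follows from Lemma 3.2.

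For the lower bound let $R=2dr$. Some coordinate of $\mathbf y$ is at least $1/R$. Compare the two planar paths to $(R,1)$ which take their vertical step first and last. With $S'_R$ an independent copy of $S_R$,

$$g(1,\mathbf y)\ge R^{-1}\mathbb E\max(S_R,S_R')\ge(2R)^{-1}\mathbb E|S_R|\ge(2R)^{-1}\mathbb E|S_r|.\qquad\square$$

**4. Modulus of continuity.**

4.1. *Layers and schedules.* The following notation is used in the rest of the paper. Extend the weights to an i.i.d. array on $\mathbb Z^d$. The *layer* $\mathbf j$ is $\mathbb Z^k\times\{\mathbf j\}$. The *slice* $t$ is the set of points of $\mathbb Z^k$ with coordinate sum $t$.

Fix a directed path $\mathbf 0=\mathbf z_0,\mathbf z_1,\dots$ in $\mathbb Z_+^k$ with $\mathbf z_t-t\mathbf x$ bounded. By monotonicity, $\mathbf z_N$ can replace $\lfloor N\mathbf x\rfloor$ in the limits defining $g$ and $\Lambda$. For an array $\omega$ on $\mathbb Z^k$, let $f(\omega)$ be the passage time from $\mathbf 0$ to $\mathbf z_N$.

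A *schedule* is a nondecreasing map $s:\{0,\dots,N-1\}\to\mathbb Z_+^{d-k}$ bounded by $\lfloor N\mathbf y\rfloor$. It defines an i.i.d. array by $\omega^s(\mathbf u)=X(\mathbf u,s(t))$ for $\mathbf u$ in slice $t$.

Call a vertex of a path *vertical* if the next step changes the layer. A path to $(\mathbf z_N,\lfloor N\mathbf y\rfloor)$ has at most $\alpha N$ vertical vertices. It has one other vertex in each slice $t<N$, and the layers of these vertices form a schedule. Every schedule and every path in $\mathbb Z^k$ to $\mathbf z_N$ arise in this way. Thus

$$\text{the passage time without the vertical weights equals }\max_sf(\omega^s).\tag{4.1}$$

For $w\in\mathbb N$ define the rounded schedule $s_w(t)=s(w\lfloor t/w\rfloor)$. Each of its coordinates has at most $\binom{\lceil N/w\rceil+m}{m}$ possibilities, where $m=\lfloor\alpha N\rfloor$. Hence, for $\alpha w\le1$ and large $N$,

$$\log\#\{s_w\}\le H_w:=C\alpha N\log(e/\alpha w).\tag{4.2}$$

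We combine this with the standard bound

$$\mathbb E\max_{i\in\mathcal I}Z_i\le\lambda^{-1}\Big(\log|\mathcal I|+\max_i\log\mathbb Ee^{\lambda Z_i}\Big),\qquad\lambda>0.\tag{4.3}$$

4.2. *Chaining.* Assume now the hypothesis of Theorem 2.3. We need two concentration inequalities.

(a) Let $\Phi$ be convex with Euclidean Lipschitz constant $K$, and let $\zeta$ be a vector of independent fair signs. Then $\log\mathbb Ee^{\lambda(\Phi(\zeta)-\mathbb E\Phi(\zeta))}\le C\lambda^2K^2$ for all real $\lambda$ [21].

(b) Let $Z$ be the maximum of a family of subset sums of independent variables in $[0,1]$. Then $\log\mathbb Ee^Z\le2\mathbb EZ$ ([5], Theorem 6.12).

LEMMA 4.1. *Let $A\subset\{0,\dots,N-1\}$ be a union of $m$ disjoint intervals, each of at most $w$ slices. Let the pairs $(\omega_{\mathbf v},\omega'_{\mathbf v})\in[-L,L]^2$ be independent. Suppose that $\omega=\omega'$ off $A$, and that on $A$ the pairs have a common exchangeable law with $\|\omega_{\mathbf v}-\omega'_{\mathbf v}\|_p\le\eta$. Then for $0<\lambda\le c/L$,*

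$$\log\mathbb Ee^{\lambda(f(\omega)-f(\omega'))}\le C\lambda^2m\big(\eta^2w+L^2\log(eN/m)\big).$$

PROOF. Let $Y_{\mathbf v}=(\omega_{\mathbf v}-\omega'_{\mathbf v})^2\le4L^2$ and $V=f(Y)$. Condition on the unordered pairs. Then $f(\omega)=\Phi(\zeta)$ and $f(\omega')=\Phi(-\zeta)$, where the signs $\zeta$ give the order within each pair. The function $\Phi$ is convex with Lipschitz constant at most $\sqrt V$. By (a) and the Cauchy–Schwarz inequality,

$$\mathbb Ee^{\lambda(f(\omega)-f(\omega'))}\le\mathbb Ee^{C\lambda^2V}.$$

There are at most $\binom{N+m}{m}^k$ choices for the points at which a path enters the $m$ intervals. Given these points, the largest $Y$-weights available in the different intervals are independent. Each has mean at most $wg_Y(\mathbf 1)\le Cw\eta^2$, by (2.1) and since $p/2>d$. So (b) and a union bound give

$$\log\mathbb Ee^{V/4L^2}\le Cm\log(eN/m)+Cm\eta^2w/L^2.$$

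By Jensen's inequality, $\log\mathbb Ee^{\theta V}\le4L^2\theta\log\mathbb Ee^{V/4L^2}$ for $0<\theta\le1/4L^2$. Take $\theta=C\lambda^2$. $\square$

Choose $\kappa<1/2$ with $\kappa(p/d-1)>1/2$, and put $L=\alpha^{-\kappa}$.

LEMMA 4.2. *For $\alpha\le1/2$ and $\alpha\le\varepsilon\le1$,*

$$\Delta\le\Psi_L\big(C\alpha\log(e/\varepsilon)\big)+C\sqrt{\alpha\varepsilon\log(e/\varepsilon)}+C\alpha^{1/2+c}.$$

PROOF. By (2.4), truncation at $L$ costs at most $CL^{1-p/d}\le C\alpha^{1/2+c}$. After truncation, the vertical weights contribute at most $L\alpha N$. It remains to bound the maximum in (4.1).

Let $w_0$ be the largest power of $2$ not exceeding $\varepsilon/\alpha$. Summing over powers of $2$,

$$f(\omega^s)=f(\omega^{s_{w_0}})+\sum_{w<w_0}\big[f(\omega^{s_w})-f(\omega^{s_{2w}})\big].$$

By (4.2) and (4.3), the expected maximum of the first term, divided by $N$, is asymptotically at most $g_L(\mathbf x,\mathbf 0)+\Psi_L(C\alpha\log(e/\varepsilon))$.

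The schedule $s_w$ determines $s_{2w}$, and the two differ on at most $\alpha N$ intervals of length at most $w$. Lemma 4.1 therefore bounds the logarithmic moment generating function of the $w$th bracket by $\lambda^2v_w$, where $v_w=C\alpha N(w+L^2\log(e/\alpha))$. Optimizing (4.3) over $\lambda\le c/L$, the expected maximum of this bracket is at most

$$C\sqrt{H_wv_w}+CLH_w\le C\alpha N\Big(\sqrt{w\log(e/\alpha w)}+L\log(e/\alpha)\Big).$$

The sum over $w<w_0$ is at most $CN\big(\sqrt{\alpha\varepsilon\log(e/\varepsilon)}+L\alpha\log^2(e/\alpha)\big)$. $\square$

PROOF OF THEOREM 2.3(i). Apply Lemma 4.1 with $m=1$, $w=N$ and $\omega'$ independent of $\omega$. With Jensen's inequality this gives

$$\Lambda_L(\lambda)\le\lambda g_L(\mathbf x,\mathbf 0)+C\lambda^2\qquad(0<\lambda\le c/L).$$

Take $\lambda=c\sqrt\alpha$, and $\varepsilon=1$ in Lemma 4.2. We obtain $\Delta\le C\sqrt\alpha$ for $\alpha\le1/2$, uniformly in $\mathbf x$.

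Now let $\mathbf u\in\mathbb R_+^d$, $h>0$ and $\mathbf u'=\mathbf u-u_i\mathbf e_i$. By concavity and homogeneity,

$$0\le g(\mathbf u+h\mathbf e_i)-g(\mathbf u)\le g(\mathbf u'+h\mathbf e_i)-g(\mathbf u')\le C\sqrt{h\|\mathbf u'\|}+Ch.$$

The term $Ch$ covers the case $h>\|\mathbf u'\|/2$. Changing one coordinate at a time proves the result. $\square$

4.3. *Faces of dimension at least two.* We use Talagrand's $L^1$–$L^2$ inequality [20], in the form given in [6]. Let $\Phi$ be a function of i.i.d. variables $\xi_{\mathbf v}$ with finitely many values. Let $\partial_{\mathbf v}\Phi$ be $\Phi$ minus its average over $\xi_{\mathbf v}$. Then, with $C'$ depending only on the law of $\xi$,

$$\operatorname{Var}\Phi\le C'\sum_{\mathbf v}\frac{\|\partial_{\mathbf v}\Phi\|_2^2}{1+\log(\|\partial_{\mathbf v}\Phi\|_2/\|\partial_{\mathbf v}\Phi\|_1)}.\tag{4.4}$$

LEMMA 4.3. *Let $k\ge2$ and $\eta>0$. There are $K,\lambda_0>0$ such that, for all $L\ge K$ and $0<\lambda\le\min(\lambda_0,c/L)$,*

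$$\Lambda_L(\lambda)\le\lambda g_L(\mathbf x,\mathbf 0)+C\eta^2\lambda^2.$$

*Here $c$ and $C$ do not depend on $\eta$.*

PROOF. *Step 1: discretization.* Choose $K$ with $\mathbb P(|X|\le K)>0$ and $4\|X1_{\{|X|>K\}}\|_p\le\eta$. Divide $[-K,K]$ into finitely many intervals of length at most $\eta$. Let $\xi$ have the law of the index of the interval containing $X$, given $|X|\le K$. Independently, let $U$ consist of a copy $X^0$ of $X$ and, for each interval $i$ of positive probability, a sample $X^i$ of $X$ conditioned to lie in it.

Realize the weight as $X^0$ if $|X^0|>K$ and as $X^\xi$ otherwise, and then truncate at $L$. Changing $\xi$ alone moves the weight by at most $2K$. Resampling $U$ alone moves it by at most $2\eta$ in $L^p$.

Do this independently at every site, and let $F=\mathbb E[f\mid\xi]$. By Jensen's inequality and Lemma 4.1,

$$\log\mathbb Ee^{2\lambda(f-F)}\le C\eta^2\lambda^2N+o(N).$$

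By the Cauchy–Schwarz inequality it now suffices to show that, as $\lambda\downarrow0$ and uniformly in $L\ge K$,

$$\limsup_{N\to\infty} N^{-1}\log\mathbb Ee^{\lambda F}\le\lambda g_L(\mathbf x,\mathbf 0)+o(\lambda^2).\tag{4.5}$$

*Step 2: averaging.* Let $r=\lceil\lambda^{-3/2}\rceil$, $w=\lceil\lambda^{-1/4}\rceil$ and $N=mr$. Group the slices into $m$ consecutive slabs of $r$ slices. Let $i_1,\dots,i_m$ be independent and uniform on $\{0,\dots,w\}$. Translate the weights of slab $j$ by

$$\mathbf a_j=jw(\mathbf e_1+\mathbf e_2)+i_j(\mathbf e_1-\mathbf e_2).$$

Fill the resulting gaps, of $2w$ slices each, with new independent weights of the same law. This produces an i.i.d. array. Let $f^*$ be its passage time from $\mathbf 0$ to $\mathbf z_N+(m+1)w(\mathbf e_1+\mathbf e_2)$, and let $F^*=\mathbb E[f^*\mid\xi]$, where $\xi$ refers to the original slabs.

We have $\mathbf 0\le\mathbf a_1\le\dots\le\mathbf a_m\le(m+1)w(\mathbf e_1+\mathbf e_2)$. So the translated pieces of an optimal path for $f$ can be joined across the gaps, without looking at the new weights. This gives $F\le F^*+Cw(m+1)$.

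The functions $g_L$ are concave and uniformly bounded on bounded sets, and $x_1,x_2>0$. Therefore

$$\limsup N^{-1}\mathbb EF^*\le g_L\big(\mathbf x+(w/r)(\mathbf e_1+\mathbf e_2),\mathbf 0\big)\le g_L(\mathbf x,\mathbf 0)+Cw/r.$$

*Step 3: influences.* Fix the values of $\xi$ in the slabs before slab $j$. Let $\Phi$ be the conditional expectation of $F^*$, viewed as a function of the values of $\xi$ in slab $j$. For $\mathbf v$ in that slab, let $q_{\mathbf v}$ be the conditional probability that $\mathbf v+\mathbf a_j$ lies on the optimal path for $f^*$. Ties are broken by a fixed order.

Under this conditioning the translated array is independent of $i_j$. A path has one vertex in each slice, so $q_{\mathbf v}\le1/(w+1)$ and $\sum_{\mathbf v}q_{\mathbf v}\le r$.

Resampling $\xi_{\mathbf v}$ lowers $f^*$ only if $\mathbf v+\mathbf a_j$ is on the optimal path, and then by at most $2K$. By symmetry of resampling,

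$$\|\partial_{\mathbf v}\Phi\|_1\le4Kq_{\mathbf v},\qquad\|\partial_{\mathbf v}\Phi\|_2^2\le8K^2q_{\mathbf v}.$$

In (4.4), separate the terms according to whether $\|\partial_{\mathbf v}\Phi\|_2\le4Kq_{\mathbf v}^{3/4}$. This gives $\operatorname{Var}\Phi\le C'r/\log w$, where $C'$ now depends on $\eta$ but not on $L$.

Changing $\xi$ on a whole slice changes $\Phi$ by at most $2K$. By the bounded differences inequality, $\Phi-\mathbb E\Phi$ is sub-Gaussian with variance factor $K^2r$. Since $\lambda\sqrt r\to0$, Taylor expansion gives

$$\log\mathbb Ee^{\lambda(\Phi-\mathbb E\Phi)}\le C'\big(\lambda^2r/\log w+\lambda^3r^{3/2}\big).$$

The variables $\Phi-\mathbb E\Phi$ are the martingale increments of $F^*$ over the $m$ slabs. Hence the left side of (4.5) exceeds $\lambda g_L(\mathbf x,\mathbf 0)$ by at most

$$C'\big(\lambda w/r+\lambda^2/\log w+\lambda^3\sqrt r\big)=o(\lambda^2).\qquad\square$$

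PROOF OF THEOREM 2.3(ii). Fix $\varepsilon$ and $\eta$, and let $L=\alpha^{-\kappa}$. Since $L\sqrt\alpha\to0$, Lemma 4.3 applies with $\lambda=\sqrt\alpha/\eta$ when $\alpha$ is small. Lemma 4.2 then gives

$$\limsup_{\alpha\downarrow0}\Delta/\sqrt\alpha\le C\eta\log(e/\varepsilon)+C\sqrt{\varepsilon\log(e/\varepsilon)}.$$

Let $\eta\downarrow0$ and then $\varepsilon\downarrow0$. $\square$

4.4. *An example.* For $d\ge3$ we construct a finite $g$ which is not Hölder continuous with exponent $1/2$. Let $X=\sum_{j\ge1}t_j\chi_j$, where $t_j\ge1$ and the $\chi_j$ are independent Bernoulli variables with parameters $\rho_j=(2^jt_j)^{-d}$. By (2.1), the $j$th term contributes at most $C2^{-j}$ to $g(\mathbf 1)$, so $g$ is finite. By (2.1) in dimension $d-1$, it contributes at most $\delta_j=Ct_j\rho_j^{1/(d-1)}$ on $[0,2]^{d-1}\times\{0\}$. Note that $\delta_j\to0$ as $t_j\to\infty$.

Suppose that $t_1,\dots,t_{j-1}$ have been chosen, and let $g'$ be the shape function for the first $j-1$ terms. By Alexandrov's theorem, the concave function $\mathbf s\mapsto g'(1,\mathbf s,0)$ has a second-order expansion at some $\mathbf s_j\in(1,2)^{d-2}$. For small $\alpha$ put $\theta=\alpha^{1/4}$, and consider the cone

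$$\{u(1,\mathbf s,\beta):u>0,\ \|\mathbf s-\mathbf s_j\|_\infty\le\theta,\ 0\le\beta\le\alpha\}.$$

Repeatedly translate the cone to the current position, and move to a site in it with $\chi_j=1$ and least first coordinate. Join these sites by paths which are optimal for the first $j-1$ terms.

The displacements are i.i.d. Multiplied by $\rho_j^{1/d}$, they converge in law and in mean, as $t_j\to\infty$, to the corresponding displacement $U(1,\mathbf S,V)$ for a Poisson process of rate one. Here $(\mathbf S,V)$ is uniform on the cross-section and independent of $U$, and $\mathbb EU=c(\theta^{d-2}\alpha)^{-1/d}$. Also $\mathbb Eg'(1,\mathbf S,V)\ge g'(1,\mathbf s_j,0)-C_j\theta^2$. By (2.5), monotonicity and Fatou's lemma,

$$g(1,\mathbf s_j,\alpha)\ge g'(1,\mathbf s_j,0)+\big[c2^{-j}\alpha^{(d+2)/(4d)}-C_j\sqrt\alpha\big]-o(1)$$

as $t_j\to\infty$, whatever the later terms are.

Since $(d+2)/(4d)<1/2$, we can choose $\alpha=\alpha_j$ so that the bracket exceeds $(j+2)\sqrt{\alpha_j}$. Then choose $t_j$ so large that the $o(1)$ term is at most $\sqrt{\alpha_j}$ and $\delta_j\le2^{-j}\min_{i\le j}\sqrt{\alpha_i}$. For every $j$ we obtain $g(1,\mathbf s_j,\alpha_j)-g(1,\mathbf s_j,0)\ge j\sqrt{\alpha_j}$.

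**5. Slope at the boundary.** This section proves Theorem 2.4. The second assertion follows from $g(\mathbf u)\le\|\mathbf u\|\operatorname{ess\,sup}X$. For the first, monotonicity lets us keep only the largest coordinate of $\mathbf y$. The layers are then numbered $0,1,2,\dots$.

Choose $M>g_0\ge0$ with $\rho=\mathbb P(X\ge M)\in(0,1)$, and $\varepsilon>0$ with $(1-\varepsilon)M\ge g_0+3\varepsilon$. For a large integer $r$, put $K=\lceil\rho^{-r}\rceil$, $\ell=Kr$ and $N=m\ell$. Divide the slices into *windows* $0,\dots,m-1$, each consisting of $K$ slabs of $r$ slices. Assign to window $i$ the *lower*, *middle* and *upper* layers $3i$, $3i+1$ and $3i+2$.

A *plain* crossing of a window stays in its lower layer. A *detour* at a given slab steps from the lower to the middle layer at the first slice of the slab, and from the middle to the upper layer at the last slice. In either case, on reaching the next window the path climbs directly to that window's lower layer.

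For a set $A$ of windows, consider the paths to $(\mathbf z_N,3m)$ which cross each window in $A$ plainly or with a detour, and cross all others plainly. Let $G_A$ be their largest weight, not counting the vertical vertices of the climbs between windows. The omitted weights are centered and independent of all weights that can be counted. Hence

$$\mathbb EG_\varnothing=\mathbb ET(\mathbf z_N),\qquad\mathbb EG_A\le\mathbb ET(\mathbf z_N,3m)\le N(g_0+\varepsilon).\tag{5.1}$$

The last inequality holds for large $r$ and then large $m$, by Proposition 2.1.

LEMMA 5.1. *If $|A|\le\varepsilon m$, there is $i\notin A$ with $\mathbb EG_{A\cup\{i\}}\ge\mathbb EG_A+\varepsilon r$.*

PROOF. Let $\pi$ be the first optimal path for $G_A$ in some fixed order. Call a slice *inner* if it is neither first nor last in its slab. For $i\notin A$, let $W_i$ be the weight of $\pi$ on the inner slices of window $i$.

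Fix $i\notin A$. For each slab $j$ of this window, replace the lower-layer weights by the upper-layer weights from the last slice of slab $j$ to the end of the window. Let $G^j$ and $\pi^j$ be the resulting versions of $G_A$ and $\pi$. The weights that they use have the original law, and do not involve the middle layer of window $i$.

Call slab $j$ *lucky* if the $r$ middle-layer vertices above $\pi^j$ in that slab all have weight at least $M$. Given all weights outside this middle layer, the slabs are lucky independently with probability $\rho^r$. So a lucky slab exists with a probability $P\ge1/2$. Choose one uniformly at random if it exists. The outcome is independent of the weights outside the middle layer, and the chosen slab is uniform on the $K$ possibilities.

Following $\pi^j$ with a detour at a lucky slab $j$ gives at least $G^j+rM$, minus the weight of $\pi^j$ on the inner slices of that slab. If no slab is lucky we use $\pi$. Thus

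$$\mathbb EG_{A\cup\{i\}}\ge\mathbb EG_A+\frac PK\big(\ell M-\mathbb EW_i\big).\tag{5.2}$$

For each vertex $\mathbf v$, the event $\{\mathbf v\in\pi\}$ is increasing in $X(\mathbf v)$, as observed in the proof of Lemma 3.6 of [16]. Since $\mu=0$, it follows that $\mathbb E[X(\mathbf v);\mathbf v\in\pi]\ge0$. Therefore $\sum_{i\notin A}\mathbb EW_i\le\mathbb EG_A$, and (5.1) gives

$$\sum_{i\notin A}(\ell M-\mathbb EW_i)\ge N\big[(1-\varepsilon)M-g_0-\varepsilon\big]\ge2\varepsilon m\ell.$$

Some term is at least $2\varepsilon\ell$. Substitute it in (5.2). $\square$

PROOF OF THEOREM 2.4. Apply the lemma repeatedly, starting from $A=\varnothing$. By (5.1),

$$\mathbb ET(\mathbf z_N,3m)\ge\mathbb ET(\mathbf z_N)+\varepsilon^2mr.$$

Letting $m\to\infty$ gives $g(\mathbf x,3/\ell)-g_0\ge\varepsilon^2r/\ell$. Here $r\asymp\log\ell$, and successive values of $\ell$ have bounded ratios. Monotonicity extends the bound to all small $\alpha$. $\square$

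**6. Comparison with the upper tail.** We now assume the hypotheses of Theorem 2.5.

6.1. *The lower bound.* The idea is to use spare layers to produce a large deviation by rejection sampling. Again one vertical coordinate is enough.

LEMMA 6.1. *Let $c_0=(\log2)/(4e^2)$. For weights of any mean with $|X|\le L$, and any $\alpha>0$,*

$$g(\mathbf x,\alpha)\ge\inf_{\lambda>0}\frac{\Lambda(\lambda)+c_0\alpha}{\lambda}-2L\alpha.$$

PROOF. Let $\theta\ge-L$ be a supergradient of $\beta\mapsto g(\mathbf x,\beta)$ at $\alpha$. By homogeneity,

$$g(t\mathbf x,\beta)\le t\big(g(\mathbf x,\alpha)-\theta\alpha\big)+\theta\beta\qquad(t>0,\ \beta\ge0).\tag{6.1}$$

Put $\lambda=c_0/(\theta+2L)\le1/L$. Define a function of the first $t$ slices by

$$Z_t=\lambda^{-1}\log\mathbb E\big[e^{\lambda f}\mid\text{slices }0,\dots,t-1\big].$$

Then $e^{\lambda Z_t}$ is a martingale, $Z_N=f$, and $|Z_{t+1}-Z_t|\le2L$.

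We build a schedule by successive trials. Suppose that slices $0,\dots,t-1$ have been accepted. Take the next unused layer and append its slices $t,t+1,\dots$ one at a time. Stop when $e^{\lambda(Z_u-Z_t)}$ leaves $(1/2,2)$ or when $u=N$. Reject the new slices if this ratio is at most $1/2$, and accept them otherwise. Continue until all $N$ slices have been accepted.

The stopped ratio has conditional mean $1$ and is at most $2e^2$. So every trial is accepted with conditional probability at least $1/(4e^2)$. Let $R$ be the number of trials and $Q\le N$ the number accepted. Then $\mathbb ER\le4e^2\mathbb EQ$.

Every accepted trial except the last raises $Z$ by at least $\lambda^{-1}\log2$. The last lowers it by at most that amount. Follow the optimal path through the accepted slices, and finish at $(\mathbf z_N,R)$. This path has $R$ vertical vertices, so its weight $W$ satisfies

$$\mathbb EW\ge Z_0+\frac{\log2}{\lambda}(\mathbb EQ-2)-L\,\mathbb ER\ge Z_0+\theta\,\mathbb ER-\frac2\lambda.$$

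The construction can be repeated independently from $(\mathbf z_N,R)$. By (2.5), (6.1) and the boundedness of $\mathbf z_N-N\mathbf x$,

$$\mathbb EW\le g(\mathbf z_N,\mathbb ER)\le N\big(g(\mathbf x,\alpha)-\theta\alpha\big)+\theta\,\mathbb ER+O(1).$$

Letting $N\to\infty$ gives $\Lambda(\lambda)/\lambda\le g(\mathbf x,\alpha)-\theta\alpha$. Add $c_0\alpha/\lambda=(\theta+2L)\alpha$ to both sides. $\square$

From now on let $L=C_1\log(1/\alpha)$, with $C_1$ a large constant, and let $Y=(X-L)_+$. By (2.1) and (2.4), both $g_Y$ and $|g-g_L|$ are at most $C\alpha$ on bounded sets.

LEMMA 6.2. *For all small $\alpha$, $\Delta\ge c\Psi(\alpha)-C\alpha^*$.*

PROOF. Let $\delta=\mathbb E[e^{aY};Y>0]\le Ce^{-aL}$. The vertices of a path at which $Y>0$ form a chain. There are at most $\binom{2N}{j}^k$ chains of $j\le N$ vertices below $\mathbf z_N$. Hence

$$\mathbb Ee^{af(Y)}\le\sum_j\binom{2N}{j}^k\delta^j\le(1+\delta^{1/k})^{2kN}.$$

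So $\Lambda_Y(a)\le C\alpha$ when $C_1$ is large.

The passage time is at most the sum of those for the truncated weights and for $Y$. If $1/\lambda=1/\lambda_1+1/a$, Hölder's inequality therefore gives

$$\frac{\Lambda(\lambda)+\beta}{\lambda}\le\frac{\Lambda_L(\lambda_1)+\beta}{\lambda_1}+\frac{\Lambda_Y(a)+\beta}{a}.$$

Some coordinate of $\mathbf y$ is at least $\alpha/d$. Take $\beta=c_0\alpha/d$ and apply Lemma 6.1 to the truncated weights. This gives $\Delta\ge\Psi(\beta)-CL\alpha$. By concavity, $\Psi(\beta)\ge(c_0/d)\Psi(\alpha)$. $\square$

6.2. *The upper bounds.* The vertical vertices of a path contribute at most $L\alpha N$ plus the passage time for the weights $Y$. By (4.1),

$$\Delta\le\limsup_{N\to\infty}N^{-1}\mathbb E\max_sf(\omega^s)-g_0+C\alpha^*.\tag{6.2}$$

A union bound over all schedules loses a logarithm. The next lemma avoids this by moving every change of layer to a coarse grid.

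LEMMA 6.3. *For all small $\alpha$,*

$$\limsup_{N\to\infty}N^{-1}\mathbb E\max_sf(\omega^s)\le g_0+C\Psi(\alpha)+2\alpha\phi(1/\alpha)+C\alpha.$$

PROOF. Let $\ell=\lfloor1/\alpha\rfloor$ and $m=\|\lfloor N\mathbf y\rfloor\|\le\alpha N$. By monotonicity, with $\phi'=\phi(\ell)+C$,

$$\mathbb ET(\mathbf z_t,\mathbf z_{t'})\ge(t'-t)g_0-\phi'\qquad(0\le t'-t\le\ell).\tag{6.3}$$

Fix the sequence of $m+1$ layers that a path visits. Fix also, for $1\le i\le m$, an interval $I_i=[n_i\ell,(n_i+1)\ell]$ containing the slice of its $i$th vertical step, where $0\le n_1\le\dots\le n_m\le N/\ell$. There are at most $d^m2^{N/\ell+m}\le e^{C\alpha N}$ choices. Put $I_0=\{0\}$ and $I_{m+1}=\{N\}$.

Let $T_i$ be the passage time within the $i$th of these layers, with value $-\infty$ if no directed path exists. For integers $s_i\in I_i$ and $t_i\in I_{i+1}$, define

$$F(\mathbf s,\mathbf t)=\max_{\mathbf a}\sum_{i=0}^m\Big[T_i(\mathbf z_{s_i}+\mathbf a_i,\ \mathbf z_{t_i}+\mathbf a_{i+1})-(t_i-s_i)g_0\Big].$$

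Here the offsets $\mathbf a_i\in\mathbb Z^k$ have coordinate sum zero, and $\mathbf a_0=\mathbf a_{m+1}=\mathbf 0$. The paths under consideration correspond to the case $s_{i+1}=t_i$. So their weights, without vertical vertices, are at most $Ng_0+\max_{\mathbf s,\mathbf t}F$.

We remove the $2m$ maxima over times one at a time. Let $G_t$ be the maximum of $F$ over the times that are still free, subject to $t_i=t$. Let $\mathcal F_t$ be generated by the slices before $t$ in layer $i$, together with all the other layers. Then $G_t$ and an optimal offset $\mathbf a=\mathbf a_{i+1}$ are $\mathcal F_t$-measurable.

Let $t^*$ be the right end of $I_{i+1}$. If $G_t>-\infty$, prolong the path in layer $i$ from $\mathbf z_t+\mathbf a$ to $\mathbf z_{t^*}+\mathbf a$. This leaves all offsets unchanged and uses weights independent of $\mathcal F_t$. By (6.3),

$$G_t\le\mathbb E[G_{t^*}\mid\mathcal F_t]+\phi'.$$

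Jensen's inequality and Doob's $L^2$ inequality, applied to $\mathbb E[e^{\lambda G_{t^*}/2}\mid\mathcal F_t]$, give

$$\mathbb E\max_te^{\lambda G_t}\le4e^{\lambda\phi'}\,\mathbb Ee^{\lambda G_{t^*}}.$$

The same argument, with the slices revealed in reverse order, moves $s_i$ to the left end of $I_i$. Let $F^*$ be the value of $F$ when all times are at these ends. We have shown that

$$\mathbb Ee^{\lambda\max F}\le(4e^{\lambda\phi'})^{2m}\,\mathbb Ee^{\lambda F^*}.$$

Translate the independent layers so that the pieces in $F^*$ fit end to end. This shows that $F^*$ has the law of $T(\mathbf z^*)-(N+m\ell)g_0$, where

$$\mathbf z^*=\mathbf z_N+\sum_{i=1}^m\big(\mathbf z_{(n_i+1)\ell}-\mathbf z_{n_i\ell}\big).$$

We have $\mathbf z^*\le\lfloor N^*\mathbf x\rfloor$ for an integer $N^*\le N+m\ell+C(m+1)\le CN$. By monotonicity and superadditivity, $\log\mathbb Ee^{\lambda T(\mathbf z^*)}\le N^*\Lambda(\lambda)$. Hence

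$$\log\mathbb Ee^{\lambda F^*}\le CN\big(\Lambda(\lambda)-\lambda g_0\big)+C\lambda(m+1).$$

Now apply (4.3) to the $e^{C\alpha N}$ choices of layers and intervals. The limit superior in the lemma is at most

$$g_0+C\,\frac{\Lambda(\lambda)-\lambda g_0+\alpha}{\lambda}+2\alpha\phi'+C\alpha.$$

Take the infimum over $\lambda$. $\square$

PROOF OF THEOREM 2.5. The lower bound in (2.2) follows from Lemma 6.2 and Theorem 2.4. The bound (2.3) follows from (6.2) and Lemma 6.3.

For the upper bound in (2.2), use (4.2) with $w=1$, together with (4.3) and (6.2). This gives

$$\Delta\le\Psi(C\alpha^*)+C\alpha^*\le C\Psi(\alpha^*)+C\alpha^*.$$

Take $M$ and $\rho$ as in Section 5. Considering a single path shows that $\Lambda(\lambda)\ge\lambda M+\log\rho$. Thus $\Psi(\log(1/\rho))\ge M-g_0>0$. By concavity $\Psi(\beta)\ge c\beta$ for small $\beta$, so the term $C\alpha^*$ can be absorbed. $\square$

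## REFERENCES

[1] Alexander, K. S. (1997). Approximation of subadditive functions and convergence rates in limiting-shape results. *Ann. Probab.* **25** 30–55.

[2] Baslingker, J., Spivak, D. and Virág, B. (2026). The shape function of last passage percolation up to constants. arXiv:2611.24319.

[3] Benjamini, I., Kalai, G. and Schramm, O. (2003). First passage percolation has sublinear distance variance. *Ann. Probab.* **31** 1970–1978.

[4] Bodineau, T. and Martin, J. (2005). A universality property for last-passage percolation paths close to the axis. *Electron. Comm. Probab.* **10** 105–112.

[5] Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford Univ. Press.

[6] Cordero-Erausquin, D. and Ledoux, M. (2012). Hypercontractive measures, Talagrand's inequality, and influences. *Lecture Notes in Math.* **2050** 169–189.

[7] Damron, M., Hanson, J. and Sosoe, P. (2014). Subdiffusive concentration in first-passage percolation. *Electron. J. Probab.* **19**.

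[8] Ganguly, S., Ginsburg, V. and Nam, K. (2024). Last passage percolation in hierarchical environments. arXiv:2411.08018.

[9] Glynn, P. W. and Whitt, W. (1991). Departures from many queues in series. *Ann. Appl. Probab.* **1** 546–572.

[10] Graham, B. T. (2012). Sublinear variance for directed last-passage percolation. *J. Theoret. Probab.* **25** 687–702.

[11] Hambly, B. M., Martin, J. B. and O'Connell, N. (2002). Concentration results for a Brownian directed percolation problem. *Stochastic Process. Appl.* **102** 207–220.

[12] Hoffmann-Jørgensen, J. (1974). Sums of independent Banach space valued random variables. *Studia Math.* **52** 159–186.

[13] Johansson, K. (2000). Shape fluctuations and random matrices. *Comm. Math. Phys.* **209** 437–476.

[14] Ledoux, M. and Rider, B. (2010). Small deviations for beta ensembles. *Electron. J. Probab.* **15** 1319–1343.

[15] Lin, H. and Seppäläinen, T. (2010). Properties of the limit shape for some last passage growth models in random environments. arXiv:1009.4967.

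[16] Martin, J. B. (2004). Limiting shape for directed percolation models. *Ann. Probab.* **32** 2908–2937.

[17] McKeown, S. and Zhang, X. (2025). Near-the-axis universality in last passage percolation. arXiv:2509.25059.

[18] Olejarz, J., Krapivsky, P. L., Redner, S. and Mallick, K. (2012). Growth inside a corner: the limiting interface shape. *Phys. Rev. Lett.* **108** 016102.

[19] Seppäläinen, T. (1998). Coupling the totally asymmetric simple exclusion process with a moving interface. *Markov Process. Related Fields* **4** 593–628.

[20] Talagrand, M. (1994). On Russo's approximate zero-one law. *Ann. Probab.* **22** 1576–1587.

[21] Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. *Publ. Math. IHÉS* **81** 73–205.

[22] van den Berg, J. and Kesten, H. (1993). Inequalities for the time constant in first-passage percolation. *Ann. Appl. Probab.* **3** 56–80.
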